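# A short proof that rational cuspidal classes on X₀(N) come from rational cuspidal divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoo and Yu proved that the rational cuspidal subgroup of $J_0(N)$ equals the rational cuspidal divisor class group when $N=ML^2$, with $M$ squarefree and $L$ odd with at most two prime factors. We give a short, self-contained proof for every odd $L$. The main point is that the modular units lie in a lattice with a basis permuted by the Galois group. A brief supplement treats even $L$.

## 1. Introduction

Write $N=ML^2$ with $M$ squarefree, and let $G=\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$. Let $\mathscr C_N\subset J_0(N)(\overline{\mathbf Q})$ be the group of classes of degree-zero divisors supported on the cusps of $X_0(N)$. Let $\mathscr C_N(\mathbf Q)$ be its subgroup of $G$-fixed *classes*. Let $\mathscr C(N)\subset\mathscr C_N(\mathbf Q)$ be the group of classes of $G$-fixed cuspidal *divisors* of degree zero.

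**Theorem.** *For every $N\ge1$ we have $\mathscr C_N(\mathbf Q)=\mathscr C(N)$.*

**Previous results.** Following a question of Ribet, Yoo conjectured this equality. He also determined the structure of $\mathscr C(N)$ [Y]. The equality was proved:

- for $L\mid 24$, by Wang and Yang [WY];
- for $L$ prime, by Guo, Yang, Yoo and Yu [GYYY];
- for $L$ an odd prime power or a product of two odd prime powers, by Yoo and Yu [YY, Theorem 1.3].

A preprint of December 2026 [R] addresses the stronger conjecture $J_0(N)(\mathbf Q)_{\rm tors}=\mathscr C(N)$, and lists unbounded denominators among its key words. I have seen only excerpts of its introduction. I therefore cannot compare with its arguments, and I claim no priority for the statement at general level.

**What is new.** The contribution of this note is the proof. Sections 2–5 treat all odd $L$, and so contain the theorem of Yoo and Yu in full. Section 6 is needed only for even $L$. There are two simplifications.

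1. The lattice spanned by the products of [GYYY] has a basis *permuted by $G$* (Proposition 3). Galois descent then amounts to taking integer parts of exponents. This replaces the rewriting operators, vanishing theorems and inductions of [YY, §§3–8], and the number of primes dividing $L$ plays no role.
2. We need no criterion for a general product to be a modular unit. The identity $g^2=(g/\bar g)(g\bar g)$ replaces the five-condition criterion of [YY, Theorem 1.13].

Several ingredients are borrowed, and all of them are reproved here. The products $F_{m,\zeta}$ and their triangular basis come from [GYYY]. The use of integrality of $q$-expansions goes back to Kubert and Lang [KL]. Relation (2), the quotients $R_{m,\zeta}$ and a correction at the prime 3 occur in [YY].

We assume only textbook facts about $X_0(N)$ and the classical transformation laws of $\vartheta$ and $\eta$. We use neither the unbounded denominators theorem nor the Manin–Drinfeld theorem.

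## 2. Modular units and products

Put $X=X_0(N)$, $e(z)=e^{2\pi iz}$ and $q=e(\tau)$. We use the following standard facts [S, Chapters 1 and 6].

- The function field of $X$ over $\mathbf Q$ is $\mathbf Q(j(\tau),j(N\tau))$, and $j\in\mathbf Z((q))$. A function on $X$ is defined over $\overline{\mathbf Q}$ exactly when its $q$-expansion has algebraic coefficients, and $G$ acts through these coefficients.
- The cusps are the poles of $j$. Their number is $\nu=\sum_{t\mid N}\varphi(\gcd(t,N/t))$.

Let $V$ be the multiplicative group of formal series
$$q^r(1+a_1q+a_2q^2+\cdots),\qquad r\in\mathbf Q,\quad a_i\in\overline{\mathbf Q}.$$
It is uniquely divisible, so it is a $\mathbf Q$-vector space written multiplicatively. The group $G$ acts on the coefficients. A bar denotes the action of complex conjugation.

Let $U\subset V$ be the group of functions in $\overline{\mathbf Q}(X)$ with cuspidal divisor and leading coefficient 1. The map $\operatorname{div}$ is a $G$-isomorphism from $U$ onto the group of principal cuspidal divisors. In particular, $U$ has rank at most $\nu-1$.

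**Lemma 1.** *The coefficients of every $u\in U$ are algebraic integers.*

*Proof.* Let $u$ be defined over a number field $K$. Let $\mathcal O\subset K$ be the valuation ring of any finite place, with uniformizer $\pi$. The ring $\mathcal O[[q]]$ is factorial, so $A=\mathcal O[[q]][1/(\pi q)]$ is integrally closed.

The functions $u^{\pm1}$ lie in $K(j(\tau),j(N\tau))\subset\operatorname{Frac}A$. They are integral over $K[j]\subset A$, since their poles are poles of $j$. Hence $u\in A^\times$. As $\pi$ and $q$ are prime in $\mathcal O[[q]]$, we get $u\in\pi^aq^b\,\mathcal O[[q]]^\times$ for some integers $a,b$. The leading coefficient is 1, so $a=0$. ∎

A **pair** $(m,\zeta)$ consists of a positive divisor $m\ne N$ of $N$ and a root of unity $\zeta$ whose order $\ell$ satisfies $m\ell^2\mid N$. Note that $\ell\mid L$. Define elements of $V$ by
$$F_{m,\zeta}=q^{r_m}\prod_{\substack{k\ge1\\ \gcd(k,N/m)=1}}\bigl(1-\zeta^{1/k}q^{mk}\bigr),\qquad R_{m,\zeta}=\frac{F_{m,\zeta}}{F_{m,1}}.$$
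Here $1/k$ is the inverse of $k$ modulo $\ell$, and $r_m=\frac m{24}\prod_{p\mid N/m}(1-p)$. Clearly $\sigma F_{m,\zeta}=F_{m,\sigma\zeta}$ for $\sigma\in G$.

By Möbius inversion, $F_{m,1}=\prod_{t\mid N/m}\eta(tm\tau)^{\mu(t)}$. The exponents sum to zero, so with $\Delta=\eta^{24}$ we have
$$F_{m,1}^{24}=\prod_{t\mid N/m}\Delta(tm\tau)^{\mu(t)}\in U.\tag{1}$$

If a prime $p$ divides both $m$ and $N/(m\ell^2)$, then
$$F_{m,\zeta}=\prod_{\xi^p=\zeta}F_{m/p,\,\xi}.\tag{2}$$
Indeed, each $(m/p,\xi)$ is a pair, because $(m/p)(p\ell)^2\mid N$. The integers $N/m$ and $pN/m$ have the same prime factors, so $r_m=p\,r_{m/p}$ and the same $k$ occur on both sides. For each such $k$, the elements $\xi^{1/k}$ are the $p$-th roots of $\zeta^{1/k}$. Hence $\prod_\xi(1-\xi^{1/k}z)=1-\zeta^{1/k}z^p$, and we take $z=q^{mk/p}$.

## 3. One theta computation

**Lemma 2.** *Let $(m,\zeta)$ be a pair, let $\ell$ be the order of $\zeta$, and put $R=R_{m,\zeta}$.*

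(a) *Some positive power of $F_{m,\zeta}$ lies in $U$.*

(b) *If $\ell$ is odd, then $R^\ell\in U$ and $R\bar R\in U\cdot V^G$.*

We use Jacobi's function
$$\vartheta(z,\tau)=q^{1/8}\bigl(e(z/2)-e(-z/2)\bigr)\prod_{k\ge1}(1-q^k)(1-q^ke(z))(1-q^ke(-z)).$$
It is odd in $z$ and satisfies the classical laws [M, Chapter I]
$$\vartheta(z+\lambda\tau+\lambda',\tau)=(-1)^{\lambda+\lambda'}e\Bigl(-\lambda z-\frac{\lambda^2\tau}2\Bigr)\vartheta(z,\tau)\qquad(\lambda,\lambda'\in\mathbf Z),\tag{3}$$
$$\vartheta\Bigl(\frac z{c\tau+d},\frac{a\tau+b}{c\tau+d}\Bigr)=\kappa\, e\Bigl(\frac{cz^2}{2(c\tau+d)}\Bigr)\vartheta(z,\tau)\qquad\Bigl(\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(\mathbf Z)\Bigr),\tag{4}$$
where $\kappa\neq0$ is independent of $z$.

From now on we write elements of $\Gamma_0(N)$ as $\gamma=\begin{pmatrix}a&b\\Nc&d\end{pmatrix}$. A function $F$ has *multiplier* $\chi$ if $F(\gamma\tau)=\chi(\gamma)F(\tau)$ for all such $\gamma$.

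*Proof of Lemma 2.* If $\ell=1$, then $R=1$ and (1) applies. If $\ell=2$, then $F_{m,-1}=F_{2m,1}/F_{m,1}$ by (2), and (1) applies again.

Assume $\ell\ge3$. Write $\zeta=e(h/\ell)$ and $n=N/(m\ell)$. Then $\ell\mid n$, and $n$ has the same prime factors as $N/m$. For integers $x,y$ with $\gcd(x,n)=1$, put
$$\rho_{x,y}(\tau)=\frac{\vartheta(xm\tau+y/\ell,\;mn\tau)}{\vartheta(xm\tau,\;mn\tau)}.$$
This function is holomorphic and nowhere zero on the upper half-plane. Up to a constant it is a quotient of theta constants with rational characteristics, so it is meromorphic at the cusps. By oddness and (3),
$$\rho_{-x,-y}=\rho_{x,y},\qquad \rho_{x+n,y}=e(-y/\ell)\,\rho_{x,y},\qquad \rho_{x,y+\ell}=-\rho_{x,y}.\tag{5}$$

We claim that
$$\rho_{x,y}(\gamma\tau)=(-1)^{cy}\,e\Bigl(-\frac{cdy^2}{2\ell}\Bigr)\rho_{ax,dy}(\tau).\tag{6}$$
Put $\tau'=mn\tau$, $J=\ell c\tau'+d$ and $w=xm(a\tau+b)$. Applying (4) to $\begin{pmatrix}a&bmn\\ \ell c&d\end{pmatrix}$ at $\tau'$ gives
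$$\rho_{x,y}(\gamma\tau)=e\Bigl(cyw+\frac{cy^2J}{2\ell}\Bigr)\frac{\vartheta(w+dy/\ell+cy\tau',\;\tau')}{\vartheta(w,\tau')}.$$
Removing the shifts $cy\tau'$ and $xmb$ by (3) gives (6).

Let $S\subset\mathbf Z^2$ be a set of representatives for
$$H=\{(x,y)\in(\mathbf Z/n)^\times\times\mathbf Z/\ell\;:\;xy\equiv h \bmod \ell\}\big/\{\pm1\}.$$
Let $(x,y)\in S$. By (5) and the product for $\vartheta$, the function $\rho_{x,y}$ is a constant times the product of those factors $(1-\zeta^{1/k}q^{mk})/(1-q^{mk})$ of $R$ with $k\equiv\pm x \pmod n$. These two residue classes are distinct because $n\ge3$. Hence
$$R=\text{const}\cdot\prod_S\rho_{x,y},\qquad \bar R=R_{m,\zeta^{-1}}=\text{const}\cdot\prod_S\rho_{x,-y}.\tag{7}$$

Since $ad\equiv1\pmod N$, the map $(x,y)\mapsto(ax,dy)$ permutes $H$. By (5), $\rho_{x,y}^{2\ell}$ depends only on the class of $(x,y)$ in $H$. So (6) gives $R^{2\ell}\in U$, which together with (1) proves (a).

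Now let $\ell$ be odd, and use only representatives with $y$ even. By (5), both $\rho_{x,y}^\ell$ and $\rho_{x,y}\rho_{x,-y}$ then depend only on the class in $H$. So (6) shows that $R^\ell\in U$, and that $R\bar R$ has multiplier
$$e(-cds/\ell),\qquad\text{where } s=\sum_S y^2 .$$
The permutation of $H$ also gives $d^2s\equiv s\pmod\ell$. Taking $\gamma$ with $d\equiv2\pmod \ell$, we obtain $\ell\mid 3s$.

If $3\nmid\ell$, it follows that $R\bar R\in U$. If $3\mid\ell$, then $9\mid N$, and we put
$$W=R_{N/9,\,e(1/3)}\,R_{N/9,\,e(-1/3)}\in V^G.$$
For the pair $(N/9,e(1/3))$ we have $n=3$ and may take $S=\{(1,4)\}$. So $W$ has multiplier $e(-cd/3)$, and therefore $R\bar R/W^{3s/\ell}\in U$. ∎

## 4. A basis permuted by the Galois group

Let $\Lambda\subset V$ be the group generated by all the $F_{m,\zeta}$. Let $U_{\mathbf Q}$ be the $\mathbf Q$-span of $U$ in $V$. Call a pair **reduced** if
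$$\gcd\bigl(m,\;N/(m\ell^2)\bigr)=1.$$
This condition involves only $m$ and the order $\ell$ of $\zeta$, so $G$ permutes the reduced pairs.

**Proposition 3.** *We have $U\subset\Lambda\subset U_{\mathbf Q}$ and $\dim U_{\mathbf Q}=\nu-1$. The $F_{m,\zeta}$ with $(m,\zeta)$ reduced form a $\mathbf Z$-basis of $\Lambda$.*

*Proof.* Lemma 2(a) gives $\Lambda\subset U_{\mathbf Q}$.

*Step 1: the reduced pairs give $\nu-1$ generators of $\Lambda$.* If $(m,\zeta)$ is not reduced, then (2) expresses $F_{m,\zeta}$ through pairs with smaller $m$. By induction, the reduced pairs generate $\Lambda$.

To count them, put $t=m\ell$. Then $\gcd(t,N/t)=\ell\cdot\gcd(m,N/(m\ell^2))$. So giving a reduced pair is the same as giving a divisor $t\ne N$ of $N$ and a root of unity of order $\gcd(t,N/t)$. There are $\nu-1$ choices.

*Step 2: $\Lambda$ has rank $\nu-1$.* Let $\ell_m$ be the largest integer whose square divides $N/m$. Let $T$ be the set of pairs $(m,e(i/\ell_m))$ with $0\le i<\varphi(\ell_m)$. For fixed $m$, these roots of unity form a $\mathbf Z$-basis of the ring of integers of $\mathbf Q(e(1/\ell_m))$.

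We have $\sum_{m\mid N}\varphi(\ell_m)=\nu$. Indeed, both sides are multiplicative in $N$, and for $N=p^r$ the lists $\lfloor i/2\rfloor$ and $\min(i,r-i)$, for $0\le i\le r$, agree up to order. Omitting $m=N$ gives $|T|=\nu-1$.

Consider a product $P=\prod_T F_{m,\zeta}^{\alpha_{m,\zeta}}$ with rational exponents, not all zero. If $m$ is least such that some $\alpha_{m,\zeta}\ne0$, then
$$P=q^r\Bigl(1-\Bigl(\sum_\zeta\alpha_{m,\zeta}\,\zeta\Bigr)q^m+\cdots\Bigr)\ne1.\tag{8}$$
So $T$ indexes $\nu-1$ independent elements of $\Lambda$. Since $\dim U_{\mathbf Q}\le\nu-1$, they form a basis of $U_{\mathbf Q}$. Thus $\Lambda$ has rank $\nu-1$, and the $\nu-1$ generators of Step 1 form a $\mathbf Z$-basis.

*Step 3: $U\subset\Lambda$.* Write $u\in U$ in the basis indexed by $T$. Divide by an element of $\Lambda$ to obtain a product $P$ with all exponents in $[0,1)$. The coefficients of $P$ are algebraic integers, since this holds for $u$ by Lemma 1 and for every element of $\Lambda$.

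If some exponent were nonzero, the sum in (8) would be a nonzero algebraic integer whose coordinates in an integral basis all lie in $[0,1)$. This is impossible. So $P=1$ and $u\in\Lambda$. ∎

## 5. Proof of the Theorem for odd $L$

Let $D$ be a cuspidal divisor of degree zero whose class is fixed by $G$. Since $\dim U_{\mathbf Q}=\nu-1$, the map $\operatorname{div}$ extends to a $G$-isomorphism from $U_{\mathbf Q}$ onto the space of degree-zero cuspidal divisors with coefficients in $\mathbf Q$. Let $f\in U_{\mathbf Q}$ have divisor $D$. Each $\sigma D-D$ is principal, so
$$\sigma f/f\in U\qquad\text{for all }\sigma\in G.$$
It suffices to prove that $f\in U\cdot V^G$. For if $u\in U$ and $f/u$ is fixed by $G$, then $D-\operatorname{div}u$ is a $G$-fixed cuspidal divisor in the class of $D$.

Write $f=\prod F_{m,\zeta}^{\alpha_{m,\zeta}}$ over the reduced pairs, with rational exponents. Since $\sigma f/f\in U\subset\Lambda$, Proposition 3 gives
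$$\alpha_{m,\sigma\zeta}\equiv\alpha_{m,\zeta}\pmod{\mathbf Z}.$$
So the fractional parts $\{\alpha_{m,\zeta}\}$ are constant on $G$-orbits. Put $g=\prod R_{m,\zeta}^{\lfloor\alpha_{m,\zeta}\rfloor}$. Then
$$\frac fg=\prod F_{m,\zeta}^{\{\alpha_{m,\zeta}\}}\,F_{m,1}^{\lfloor\alpha_{m,\zeta}\rfloor}\in V^G,\qquad\text{and hence}\qquad \frac g{\bar g}=\frac f{\bar f}\in U.\tag{9}$$

So far $L$ has been arbitrary. If $L$ is odd, Lemma 2(b) and (9) give
$$g^L\in U\qquad\text{and}\qquad g^2=(g/\bar g)(g\bar g)\in U\cdot V^G.$$
Since $\gcd(2,L)=1$, we get $g\in U\cdot V^G$, and so $f\in U\cdot V^G$. ∎

This proves the theorem of Yoo and Yu, with no restriction on the number of primes dividing $L$.

## 6. Supplement: even $L$

Now let $4\mid N$, and take $g$ as in Section 5. Delete from $g$ the factors with $\zeta=\pm1$. They are fixed by $G$, so we still have $f/g\in V^G$ and $g/\bar g\in U$. We shall divide $g$ by elements of $V^G$ until its multiplier is trivial.

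**The multiplier of $g$.** Since $d$ is odd, the constant in (6) equals $\epsilon_y^{cd}$, where $\epsilon_y=(-1)^ye(-y^2/(2\ell))$. This is a $2\ell$-th root of unity, and $\epsilon_{-y}=\epsilon_y$.

By (5), the quotient $\prod_S\rho_{ax,dy}/\prod_S\rho_{x,y}$ is a root of unity, and it is inverted when every $y$ is replaced by $-y$. It depends only on $a \bmod n\ell$ and $d\bmod 2\ell$. Both moduli divide $N$, so it depends only on $d \bmod N$.

By (7), the multipliers of $g$ and $\bar g$ therefore have the form
$$\chi(\gamma)=\epsilon^{cd}\psi(d)\qquad\text{and}\qquad\epsilon^{cd}\psi(d)^{-1},$$
where $\epsilon^{2L}=1$ and $\psi$ is a function on $(\mathbf Z/N)^\times$ with $\psi(\pm1)=1$. Since $g/\bar g\in U$, the values of $\psi$ are $\pm1$.

Right multiplication by $\begin{pmatrix}1&0\\N&1\end{pmatrix}$ changes $(c,d)$ to $(c+d,d)$. Since $\chi$ is a character, this gives $\epsilon^{d^2}=\epsilon$ for all $d$ prime to $N$. The order of $\epsilon$ divides $2L$, and hence $N$, so every unit modulo that order has square 1. The order of $\epsilon$ thus divides $\gcd(24,2L)$.

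**Eta quotients.** We use the classical formula [W, §38]. For $\begin{pmatrix}a&b\\C&d\end{pmatrix}\in\mathrm{SL}_2(\mathbf Z)$ with $d$ odd and positive,
$$\eta\Bigl(\frac{a\tau+b}{C\tau+d}\Bigr)^3=\Bigl(\frac Cd\Bigr)\,e\Bigl(\frac{d(b-C)+3(d-1)}8\Bigr)(C\tau+d)^{3/2}\,\eta(\tau)^3 .$$
Replacing $\gamma$ by $-\gamma$ if necessary, we may assume $d>0$. For integers $b_t$ with $\sum_{t\mid N}b_t=0$, the quotient $\prod_{t\mid N}\eta(t\tau)^{3b_t}\in V^G$ then has multiplier
$$\prod_{t\mid N}\Bigl(\frac td\Bigr)^{b_t}\cdot e\Bigl(\frac d8\sum_{t\mid N}b_t\Bigl(tb-\frac{Nc}t\Bigr)\Bigr).$$
Put $\theta(\tau)=\eta(2\tau)^5\eta(\tau)^{-2}\eta(4\tau)^{-2}$. We need two special cases:

- $E=\eta(N\tau/2)^9\,\eta(N\tau/4)^{-6}\,\eta(N\tau)^{-3}$ has multiplier $\left(\frac2d\right)e(3cd/8)$.
- If $4k\mid N$, then $E_k=\theta(k\tau)^3/\theta(\tau)^3$ has multiplier $\left(\frac kd\right)$.

**Conclusion.** If 3 divides the order of $\epsilon$, then $9\mid N$. Dividing $g$ by a power of the function $W$ of Section 3 then removes the 3-part of $\epsilon$.

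Dividing by a power of $E$ removes the 2-part. An odd power is needed only if 8 divides the order of $\epsilon$. In that case $8\mid N$, so $\left(\frac2d\right)$ depends only on $d\bmod N$.

The remaining multiplier takes values $\pm1$ and depends only on $d\bmod N$. It is therefore an even Dirichlet character modulo $N$ of order at most 2. Such a character is $\left(\frac k\cdot\right)$ for a squarefree $k\ge1$. Its conductor is $k$ if $k\equiv1\pmod 4$ and $4k$ otherwise. As the conductor divides $N$ and $4\mid N$, we have $4k\mid N$ in both cases.

Dividing by $E_k$ now leaves a function with trivial multiplier, which lies in $U$. Thus $g\in U\cdot V^G$, so $f\in U\cdot V^G$, and the Theorem holds for every $N$. ∎
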